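# Global classical solutions of the thin film Muskat system for arbitrarily large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional gravity-driven thin film Muskat system. For an explicit range of density and viscosity ratios, we prove that every pair of positive continuous initial heights generates a global, smooth, uniformly positive solution. This solution is unique among bounded weak solutions and converges exponentially to the flat state. The range includes equal viscosities with any density ratio in $(1,3]$. For all stably stratified parameters, we show that the only possible singularity is the vanishing of the total thickness. We also strengthen the Wiener algebra theorem of Bruell and Granero-Belinchón with surface tension.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The thicknesses $f,g$ of two superposed fluid layers in a porous medium, driven by gravity, satisfy

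$$
f_t=\big(f\,(rf+g)_x\big)_x,\qquad g_t=\mu\big(g\,(f+g)_x\big)_x. \tag{1}
$$

Here $r=\rho_-/\rho_+>1$ and $\mu=\mu_-/\mu_+>0$ are the density and viscosity ratios. The means $\bar f,\bar g$ are conserved. No-flux conditions on an interval correspond to even periodic data.

### Previous results

- Escher, Matioc and Matioc [1] derived (1). They proved local existence of classical solutions and stability of flat states under small $H^2$ perturbations.
- Escher, Laurençot and Matioc [2] constructed global nonnegative weak solutions that converge exponentially in $L^2$.
- Bruell and Granero-Belinchón [3, Theorems 1 and 2] constructed global positive weak solutions that converge in $L^\infty$, with and without surface tension. Put $|f|_j=\sum_{n\ne0}|n|^j|\hat f(n)|$ and $\mathcal E=|f_0|_0+|g_0|_0$. Their hypothesis for (1) is
$$
(4\mu+2r+2)\,\mathcal E<\min\{r\bar f-\mu\bar g,\ \mu\bar g-\bar f\}. \tag{2}
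$$
It restricts both the perturbation and the mean heights. Their uniqueness statement is conditional on additional regularity.
- The strongest large-data results I know are due to Laurençot and Matioc. They constructed global *bounded* nonnegative weak solutions [4, 5], and proved weak–strong uniqueness for as long as a positive strong solution exists [6].

For related cross-diffusion systems, see [7] for partial regularity and [8] for recent weak–strong uniqueness results. To my knowledge, global smoothness, positivity and uniqueness for large data in (1) were not known for any pair $(r,\mu)$.

### New results

A *classical solution* on $[0,T)$ is continuous and positive on $\mathbb T\times[0,T)$ and smooth for $t>0$. A *bounded weak solution* is a nonnegative distributional solution in $L^\infty(\mathbb T\times(0,T'))\cap L^2(0,T';H^1)$ for all $T'<T$. Such a solution is continuous in time with values in $L^2$. This is the class used in [5], and it contains the solutions of [3, Theorem 2].

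Set $a=r/\mu$, $b=\mu$, and

$$
K=\frac{\max\{a,b\}}{\displaystyle\min_{0\le\theta\le1}\big(a\theta^2+2\theta(1-\theta)+b(1-\theta)^2\big)},\qquad
\delta=\frac34\Big(\frac{\mu}{\sqrt r}+\frac{\sqrt r}{\mu}-2\Big).
$$

The following condition involves only the two fluids:

$$
K\le3\qquad\text{and}\qquad 2\delta^2<(1-\delta)(\sqrt r-1). \tag{H}
$$

**Theorem A (main theorem).** *Assume (H). Let $f_0,g_0$ be arbitrary positive continuous functions on $\mathbb T$. Then (1) has a global classical solution, and it is the only bounded weak solution with these data. Both $f$ and $g$ are bounded above and below by positive constants on $\mathbb T\times[0,\infty)$. For every $j$,*

$$
\|f(t)-\bar f\|_{C^j}+\|g(t)-\bar g\|_{C^j}\le C_je^{-\lambda_*t}\qquad(t\ge1).
$$

*Here $\lambda_*$, the spectral gap of the linearized system, is the smaller eigenvalue of $\begin{pmatrix}r\bar f&\bar f\\ \mu\bar g&\mu\bar g\end{pmatrix}$.*

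The denominator of $K$ is $\min\{a,b\}$ if this number is at most $1$. Otherwise it is $(r-1)/(a+b-2)>1$. One checks that (H) holds in each of the following cases:

- $1\le\mu\le r\le3$, in particular for equal viscosities and $1<r\le3$;
- $4/3\le r\le3$ and $r/3\le\mu^2\le3r$;
- $\mu=\sqrt r$, for every $r>1$;
- $r=1.025$ and $0.8\le\mu\le1.3$, which covers fresh water over seawater.

**Theorem B (all parameters).** *Let $r>1$, $\mu>0$, and let $f_0,g_0$ be positive and continuous.*

*(a) There is a maximal classical solution on an interval $[0,T_*)$. Every bounded weak solution with the same data agrees with it on their common interval of existence.*

*(b) If $T_*<\infty$, then $\liminf_{t\to T_*}\min_x(f+g)=0$.*

Thus derivatives cannot blow up, and neither layer can rupture, while the total thickness stays bounded below. Local solvability for rough data is not the new point here; compare [9].

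With surface tension, the system in [3] becomes, after rescaling time,

$$
\begin{aligned}
f_t&=\partial_x\big[f\,\partial_x\big(r_2f+g-A_4(r_4f+g)_{xx}\big)\big],\\
g_t&=\mu\,\partial_x\big[g\,\partial_x\big(f+g-A_4(f+g)_{xx}\big)\big].
\end{aligned}\tag{3}
$$

Here $r_2=r$, $r_4=1+\gamma_f/\gamma_h>1$ and $A_4=\gamma_h/(G\rho_+)$. Put $A_2=1$. Let $j$ range over $\{2,4\}$, or over $\{2\}$ if $A_4=0$, and let $j_*$ be its largest value. Write $\mathbb A^j$ for the space of functions with $|f|_j<\infty$.

**Theorem C.** *Let $\bar f,\bar g>0$. Suppose that for some $\omega>0$, with $E=|f_0|_0+\omega|g_0|_0$, the numbers*

$$
d_j=r_j\bar f-\omega\mu\bar g-2\max\{r_j,\mu,1/\omega\}E,\qquad
d=\omega\mu\bar g-\bar f-2\max\{1,\mu,\omega\mu\}E
$$

*are positive. Then (3) has exactly one solution in $C([0,\infty);\mathbb A^0)\cap L^1_{\rm loc}([0,\infty);\mathbb A^{j_*})$. It is positive, and*

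$$
|f(t)|_0+\omega|g(t)|_0\le E\exp\Big(-t\sum_jA_j\min\{d_j,d/\omega\}\Big).
$$

Theorem C is an elementary refinement of the method of [3]. It covers all data admitted by [3, Theorems 1 and 2], as we check in Section 8. It also covers a neighbourhood of every positive flat state, because $\omega$ can always be chosen with $1<\omega\mu\bar g/\bar f<\min_jr_j$.

I do not know whether the total thickness can vanish when (H) fails. With surface tension, a size restriction remains. The Stokes system of [3] is not treated here.

### Method

The proof of Theorem A has three ingredients.

1. An exact identity shows that the energy dissipation is itself decreasing (Section 3).
2. A Riemann invariant converts a lower bound for $f+g$ into lower bounds for each layer (Section 4).
3. A three-point maximum principle in mass coordinates bounds $f+g$ from below (Section 5).

Several general ideas are borrowed. These are systematic integration by parts [10], left eigenvectors in maximum principles [11], and Kruzhkov's device of adding space variables. Combining a Hölder bound with an integral bound to obtain positivity goes back to [12]. The use of strict subsolutions in regularity theory is familiar from [13].

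## 2. Notation and two standard estimates

Put

$$
u=(\mu f,g),\qquad S=\begin{pmatrix}a&1\\1&b\end{pmatrix},\qquad p=Su,\qquad v=p_x,\qquad M(u)=\operatorname{diag}(u)S.
$$

The matrix $S$ is positive definite, with determinant $r-1$. System (1) reads

$$
u_t=J_x,\qquad J=M(u)u_x=(u_1v_1,u_2v_2).
$$

Define

$$
\sigma=u_1+u_2,\qquad \theta=\frac{u_1}{\sigma},\qquad Q=Q(u)=\tfrac12u\cdot Su,\qquad e=\tfrac12(u_1v_1^2+u_2v_2^2).
$$

Since $Q_x=J_1+J_2$, there is a constant $\kappa>0$ such that

$$
\sigma_t=Q_{xx},\qquad \kappa\sigma^2\le Q\le K\kappa\sigma^2,\qquad Q_x^2\le2\sigma e. \tag{4}
$$

We regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. We write $B_\ell(x)=(x-\ell,x+\ell)$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb T)}$. Constants $c,C>0$ may depend on $S$ and on the bounds assumed in each statement. In Sections 3–6, $u$ is a smooth positive solution.

For positive $u$, the matrix $SM(u)$ is symmetric and positive definite. By standard local theory [14, 15], smooth positive data therefore generate a smooth positive solution. Its lifespan is bounded below in terms of the minimum and a high Sobolev norm of the data.

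**Lemma 1.** *Suppose a smooth solution on $[t_0,T)$ stays in a compact subset of $(0,\infty)^2$ and has $\|u_x\|$ bounded. Then, for each $\tau>0$, all its derivatives are bounded on $[t_0+\tau,T)$ in terms of $\tau$ and these bounds. If $T<\infty$, the solution extends beyond $T$.*

*Proof.* Let $Y_j=\int Q(\partial_x^ju)$. Since $M$ is linear, the Leibniz rule and the Gagliardo–Nirenberg inequalities give

$$
Y_j'\le-\int S\partial_x^{j+1}u\cdot M(u)\partial_x^{j+1}u+C_j\|u_x\|_\infty\|\partial_x^ju\|\,\|\partial_x^{j+1}u\|. \tag{5}
$$

Interpolating with the bound on $\|u_x\|$ gives $\|u_x\|_\infty\le C\|\partial_x^{j+1}u\|^{1/(2j)}$ and $\|\partial_x^ju\|\le C\|\partial_x^{j+1}u\|^{1-1/j}$. Hence $Y_j'\le C-cY_j^{j/(j-1)}$ for $j\ge2$, which proves the lemma. ∎

**Lemma 2.** *Let $u$ be a bounded weak solution on $[t_1,t_1+\tau)$, let $u_*$ be a constant vector, and let $L\ge1$. For intervals with any common centre,*

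$$
\frac1{\sqrt\tau}\Big(\sup_t\int_{B_{L\sqrt\tau}}|u-u_*|^2+\int_{t_1}^{t_1+\tau}\!\!\int_{B_{L\sqrt\tau}}e\Big)
\le C\Big(L\sup_{B_{2L\sqrt\tau}}|u(t_1)-u_*|^2+\frac1L\Big).
$$

*Here $C$ depends only on $S$ and on upper bounds for $|u|$ and $|u_*|$.*

*Proof.* Take a cutoff $\zeta$ equal to $1$ on $B_{L\sqrt\tau}$ and supported in $B_{2L\sqrt\tau}$. Test the equation with $\zeta^2S(u-u_*)$. Since $|J|^2\le Ce$,

$$
\frac d{dt}\int\zeta^2Q(u-u_*)+\int\zeta^2e\le C\int\zeta_x^2\le\frac{C}{L\sqrt\tau}.
$$

Integrate in time. ∎

## 3. An identity for the dissipation

Fix $s>0$. Put $s_1=s$, $s_2=1/s$, and

$$
\xi_i=\tfrac14(1+s_i)v_i^2,\qquad \eta=p_t-\xi,\qquad \delta_s=\frac{3(s-1)^2}{4s}.
$$

**Lemma 3.** *We have*

$$
e_t+\eta\cdot S^{-1}\eta+P_s(v)=\partial_x\Big(J\cdot p_t-\frac16\sum_is_iu_iv_i^3\Big), \tag{6}
$$

*where, with $y=sv_1$ and $z=v_2$,*

$$
12s^2(r-1)P_s=(y-z)^4-\delta_s(y^2-z^2)^2+(1-\delta_s)\Big[\Big(\frac bs-1\Big)y^4+(as-1)z^4\Big]. \tag{7}
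$$

*Proof.* Direct differentiation and expansion give

$$
e_t=\partial_x(J\cdot p_t)-u_t\cdot p_t+\tfrac12\sum_iv_i^2\partial_tu_i,\qquad
u_t\cdot p_t=\eta\cdot S^{-1}\eta+2\xi\cdot u_t-\xi\cdot S^{-1}\xi.
$$

The equation for $u_i$ also gives

$$
3v_i^2\,\partial_tu_i=2v_i^3\,\partial_xu_i+\partial_x(u_iv_i^3). \tag{8}
$$

Since $u_x=S^{-1}v$, these identities yield (6) with

$$
P_s=\tfrac13\sum_is_iv_i^3(S^{-1}v)_i-\xi\cdot S^{-1}\xi.
$$

For $X,Y\in\mathbb R^2$,

$$
(r-1)X\cdot S^{-1}Y=s^{-1}(sX_1-X_2)(sY_1-Y_2)+(b-s)X_1Y_1+(a-s^{-1})X_2Y_2.
$$

Writing $\Pi$ for the square bracket in (7), we obtain

$$
12s^2(r-1)P_s=4\big[(y^3-z^3)(y-z)+\Pi\big]-(3+\delta_s)\big[(y^2-z^2)^2+\Pi\big].
$$

Finally, $4(y^3-z^3)(y-z)-3(y^2-z^2)^2=(y-z)^4$. ∎

**Corollary 4.** *If the second inequality in (H) holds, then*

$$
\frac d{dt}\int_{\mathbb T}e+c\int_{\mathbb T}\big(|u_t|^2+|v|^4\big)\le0.
$$

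*Proof.* Choose $s=\mu/\sqrt r$. Then $\delta_s=\delta$ and $b/s=as=\sqrt r$. Completing a square,

$$
(y-z)^4-\delta(y-z)^2(y+z)^2\ge-\tfrac14\delta^2(y+z)^4\ge-2\delta^2(y^4+z^4).
$$

So $P_s\ge c|v|^4$. Integrate (6) and use $|u_t|^2\le C(|\eta|^2+|v|^4)$. ∎

## 4. Two Riemann invariants

This section holds for all $r>1$ and $\mu>0$.

The map

$$
k\longmapsto\theta=\frac{b-k}{(b-k)+(a-1/k)}
$$

sends $[1/a,b]$ onto $[0,1]$ and has strictly negative derivative. Its inverse $k(\theta)$ is therefore smooth up to the endpoints. Set

$$
\lambda=\frac{(r-1)\sigma}{a+b-k-1/k},\qquad Z=(u_1,ku_2).
$$

Then $c\sigma\le\lambda\le C\sigma$ and $u=\frac{\lambda}{r-1}(b-k,\,a-1/k)$. It follows that $SZ=\lambda(1,k)$, and hence

$$
MZ=\lambda Z,\qquad (1,k)M=\lambda(1,k). \tag{9}
$$

For positive $u$, the other eigenvalue $\lambda'$ of $M$ satisfies $0<\lambda'\le C\sigma$.

Let $\varphi>0$ solve $\varphi'/\varphi=(1-k)/D$ on $[0,1]$, where $D=\theta+(1-\theta)k$. Define $N(u)=\sigma\varphi(\theta)$. Then $N$ is comparable to $\sigma$, and

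$$
\nabla N=\big(\varphi+(1-\theta)\varphi',\ \varphi-\theta\varphi'\big)=\frac\varphi D(1,k),\qquad \varphi''=-\frac{k'\varphi}{D^2}>0.
$$

The next lemma is a pointwise strengthening of the $L^\infty$ estimate in [4, 5].

**Lemma 5.** *For sufficiently large $n$, depending only on $S$,*

$$
(N^n)_t-\big(\lambda(N^n)_x\big)_x\le-cN^{n-2}e.
$$

*In particular, $\max_xN$ is nonincreasing, so $\sigma$ stays bounded above.*

*Proof.* By (9), $\nabla N\cdot J=\lambda N_x$. Also $(\nabla N)_x=\varphi''\theta_x(1-\theta,-\theta)$. Therefore

$$
(N^n)_t-\big(\lambda(N^n)_x\big)_x
=-nN^{n-1}\Big[(n-1)\frac\lambda NN_x^2+\varphi''\theta(1-\theta)\,\sigma\theta_x(v_1-v_2)\Big].
$$

We have $\sigma\theta_x=(1-\theta)\partial_xu_1-\theta\,\partial_xu_2$. Thus $\sigma\theta_x(v_1-v_2)$ is a quadratic form in $u_x$, with coefficients continuous in $\theta\in[0,1]$. The kernel of $\nabla N$ is spanned by $(k,-1)$. On this vector the form equals

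$$
D\big((ak-1)+(b-k)\big)>0.
$$

By compactness, $\sigma\theta_x(v_1-v_2)\ge c|v|^2-CN_x^2$. For large $n$, the square bracket is therefore at least $c\big(N_x^2+\theta(1-\theta)|v|^2\big)$.

Put $w_1=\theta\,\partial_1N$ and $w_2=(1-\theta)\partial_2N$. Then $w_1v_1+w_2v_2=\lambda N_x/\sigma$, and

$$
(w_1+w_2)(w_1v_1^2+w_2v_2^2)=(w_1v_1+w_2v_2)^2+w_1w_2(v_1-v_2)^2.
$$

Hence $e/\sigma\le C\big(N_x^2+\theta(1-\theta)|v|^2\big)$, which completes the proof. ∎

**Lemma 6.** *Let $T\le\infty$. Suppose that $m\le\sigma\le1/m$ on $\mathbb T\times[t_0,T)$ for some $m>0$, and that $\int_{t_0}^T\|\sigma_t\|^2dt<\infty$. Then $u_1$ and $u_2$ are bounded below by a positive constant there.*

*Proof.* The vector field $Z$ is smooth on $[0,\infty)^2\setminus\{0\}$ and tangent to both axes. It satisfies $c\sigma\le Z\cdot\nabla\sigma\le C\sigma$. So its trajectory through $u$ meets $\{\sigma=1\}$ at a unique time $\tau(u)$. By the implicit function theorem, $\tau$ is smooth up to the axes.

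Since $Z_1=u_1$, the function

$$
W(u)=\log u_1+\tau(u)
$$

is the logarithm of the first coordinate of the meeting point. It is constant on trajectories, and $\nabla W\ne0$. As $\nabla W\cdot Z=0$, the covector $\nabla W$ is a left eigenvector of $M$ for $\lambda'$. Consequently

$$
W_t=\lambda'W_{xx}-\lambda'\,\nabla^2W(u_x,u_x)+\nabla W\cdot(v_1\partial_xu_1,\ v_2\partial_xu_2).
$$

At a spatial minimum of $W$ we have $u_x=\gamma Z$ for some number $\gamma$. Thus $\partial_xu_1/u_1=\gamma$ and $|u_x|\le C|\gamma|$. The last two terms are therefore $O(\gamma^2)$, uniformly up to the axes.

At the same point, $Q_x=\gamma\lambda(u_1+ku_2)$. By (4),

$$
|\gamma|\le C\|Q_x\|_\infty\le C\|Q_{xx}\|=C\|\sigma_t\|.
$$

Hence $\frac d{dt}\min_xW\ge-C\|\sigma_t\|^2$ for almost every $t$. Since $\tau(u)$ is bounded, $u_1$ is bounded below. Exchanging the indices gives the bound for $u_2$. ∎

## 5. A three-point maximum principle

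The next proposition is a scalar statement. It requires no bound on derivatives of the coefficient $Q/\sigma^2$.

**Proposition 7.** *Let $\sigma,Q$ be smooth and positive on $\mathbb T\times[t_0,T)$, with $T\le\infty$. Suppose that, for positive constants $\kappa$ and $D_0$,*

$$
\sigma_t=Q_{xx},\qquad \kappa\sigma^2\le Q\le3\kappa\sigma^2,\qquad \sup_t\int_{\mathbb T}\frac{Q_x^2}{\sigma}\,dx\le D_0.
$$

*Then $\inf\sigma>0$.*

*Proof.* **Step 1: mass coordinates.** Define $y(x,t)$ by $y_x=\sigma$ and $y_t=Q_x$. Let $\Lambda=\int_{\mathbb T}\sigma\,dx$. As functions of $(y,t)$, both $V=1/\sigma$ and $Q$ are $\Lambda$-periodic, and

$$
V_t=-Q_{yy},\qquad \int_0^\Lambda V\,dy=2\pi,\qquad \int_0^\Lambda Q_y^2\,dy\le D_0.
$$

Choose $\Psi$ with $\Psi_{yy}=V$. Let $F(y_1,y_2,y_3,t)=2\Psi[y_1,y_2,y_3]$ be twice its second divided difference. By the Hermite–Genocchi formula, $F$ is the mean of $V(\sum_i\vartheta_iy_i,t)$ over the simplex $\{\vartheta_i\ge0,\ \sum_i\vartheta_i=1\}$. So $F$ is smooth, positive and symmetric, and

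$$
F_t=-2Q[y_1,y_2,y_3].
$$

Put $\ell=\max_iy_i-\min_iy_i$. For $\ell>0$, $F$ is an average of $V$ over an interval of length $\ell$, with density at most $2/\ell$.

We will show that, for a universal $\varepsilon\in(0,1/4)$,

$$
\ell^\varepsilon F\le C\qquad\text{whenever }\ell\le\Lambda\text{ and }t_0\le t<T. \tag{10}
$$

The bound holds at $t=t_0$ and at $\ell=0$. It also holds at $\ell=\Lambda$, where $F\le4\pi/\Lambda$. It therefore suffices to prove that $F_t<0$ at every spatial local maximum of $\ell^\varepsilon F$ with $0<\ell<\Lambda$.

**Step 2: the conditions at a maximum.** Fix such a point, with $y_1\le y_2\le y_3$. Write $V_i=V(y_i)$ and $Q_i=Q(y_i)$, and put

$$
\alpha=(y_2-y_1)/\ell,\qquad \beta=1-\alpha.
$$

We claim that the three points are distinct and that

$$
\beta V_1+\alpha V_3<V_2/\sqrt3. \tag{11}
$$

The claim is unchanged when $y$ and $V$ are multiplied by positive constants. So assume $\ell=F=1$ at the point.

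Nearby, $F\le\Omega:=(y_3-y_1)^{-\varepsilon}$, with equality at the point. With subscripts on $F$ denoting derivatives, this gives

$$
(F_1,F_2,F_3)=(\varepsilon,0,-\varepsilon),\qquad \Xi:=\nabla^2\Omega-\nabla^2F\ge0.
$$

The three first derivatives are distinct. Since $F$ is symmetric, the three points are distinct as well.

For $\{i,j,l\}=\{1,2,3\}$, divided differences satisfy

$$
F_{ij}=\frac{F_i-F_j}{y_i-y_j},\qquad
V_i=F+(2y_i-y_j-y_l)F_i+\tfrac12(y_i-y_j)(y_i-y_l)F_{ii}.
$$

The first identity is the recursion for divided differences. The second holds because $\Psi(y_i)-\frac12(y_i-y_j)(y_i-y_l)F$ is affine in $y_i$.

We have $\Omega_{11}=\Omega_{33}=\varepsilon(1+\varepsilon)$, and $\Omega$ does not depend on $y_2$. Hence $\Xi_{12}=\varepsilon/\alpha$, $\Xi_{23}=\varepsilon/\beta$, and

$$
\begin{aligned}
V_1&=(1-\varepsilon)(1-\tfrac12\varepsilon\alpha)-\tfrac12\alpha\,\Xi_{11},\\
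V_2&=1+\tfrac12\alpha\beta\,\Xi_{22},\\
V_3&=(1-\varepsilon)(1-\tfrac12\varepsilon\beta)-\tfrac12\beta\,\Xi_{33}.
\end{aligned}
$$

Put $w=\alpha\beta\le1/4$, $X=\frac12w\,\Xi_{22}$ and $Y=\frac12w(\Xi_{11}+\Xi_{33})$. Since $\Xi\ge0$, we have $X,Y\ge0$ and

$$
XY\ge\tfrac14w^2(\Xi_{12}^2+\Xi_{23}^2)=\tfrac14\varepsilon^2(1-2w).
$$

With $\chi=1/\sqrt3$, the arithmetic–geometric mean inequality gives

$$
\begin{aligned}
\beta V_1+\alpha V_3-\chi V_2&=(1-\varepsilon)(1-\varepsilon w)-\chi-(Y+\chi X)\\
&\le(1-\varepsilon)(1-\varepsilon w)-\chi-\varepsilon\sqrt{\chi(1-2w)}.
\end{aligned}
$$

The last expression is convex in $w$. For $\varepsilon=1/4$, its values at $w=0$ and $w=1/4$ are less than $-0.017$ and $-0.008$, respectively. It is therefore negative on $[0,1/4]$ for some fixed $\varepsilon$ slightly below $1/4$. This proves (11).

**Step 3: the sign of $F_t$.** Return to the original normalization. By convexity and (11),

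$$
\beta Q_1+\alpha Q_3\ge\kappa(\beta V_1^{-2}+\alpha V_3^{-2})\ge\kappa(\beta V_1+\alpha V_3)^{-2}>3\kappa V_2^{-2}\ge Q_2.
$$

Thus $Q[y_1,y_2,y_3]>0$, so $F_t<0$. This proves (10).

**Step 4: conclusion.** Fix a time and let $q=\min Q$. Since $|Q(y)-Q(y')|\le\sqrt{D_0|y-y'|}$, we have $Q\le2q$ on an interval of length $\ell=\min\{\Lambda,q^2/D_0\}$. On that interval $V\ge\sqrt{\kappa/(2q)}$. By (10),

$$
\min\{\Lambda,q^2/D_0\}^{\varepsilon}\,q^{-1/2}\le C.
$$

Because $2\varepsilon<1/2$, this bounds $q$ below, uniformly in time. Hence $\sigma$ is bounded below. ∎

### Proof of Theorem A

Take the maximal solution from Theorem B(a), which is proved independently in Section 7. Fix $t_0\in(0,T_*)$.

Corollary 4 bounds $\sup_{t\ge t_0}\int e$ and $\int_{t_0}^{T_*}\|u_t\|^2dt$. Proposition 7 and (4) then bound $\sigma$ below, and Lemma 5 bounds it above. Lemma 6 bounds both components below. So $e\ge c|u_x|^2$, and $\|u_x\|$ is bounded. By Lemma 1, $T_*=\infty$ and all derivatives are bounded for $t\ge1$. Uniqueness follows from Theorem B(a).

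Let $\bar u$ be the mean of $u$. By the Poincaré inequality,

$$
\frac d{dt}\int Q(u-\bar u)=-2\int e\le-c\int Q(u-\bar u).
$$

By interpolation, $\|u-\bar u\|_{C^1}$ decays exponentially. Next, $SM(\bar u)\ge\lambda_*S$ and $Y_{j+1}\ge Y_j$. So for $j\ge1$ and large $t$, (5) gives

$$
Y_j'\le-\big(2\lambda_*-C_j\|u-\bar u\|_{C^1}\big)Y_j.
$$

The error is integrable in time, so $Y_j\le C_je^{-2\lambda_*t}$. Sobolev embedding completes the proof. ∎

## 6. Regularity for all parameters

Throughout this section, $m\le\sigma\le1/m$ for some $m>0$. No positive lower bound on the individual components is assumed.

Let $\Theta=\int_0^\theta\sqrt{z(1-z)}\,dz$. By (4) and the inequality $\min(u_1,u_2)|v|^2\le2e$, we have $|Q_x|+|\Theta_x|\le C\sqrt e$. The map $u\mapsto(Q,\Theta)$ is continuous and injective on the compact set $\{u\ge0:\ m\le\sigma\le1/m\}$. Hence there is a modulus of continuity $\varpi$, depending only on $S$ and $m$, such that

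$$
\operatorname*{osc}_{B_{2\ell}}u\le\varpi\Big(\ell\int_{B_{2\ell}}e\Big). \tag{12}
$$

**Lemma 8.** *There is $\varepsilon_0>0$ with the following property. Let $\zeta$ be a standard cutoff, equal to $1$ on $B_\ell(x_0)$ and supported in $B_{2\ell}(x_0)$. At every time at which $\ell\int_{B_{2\ell}(x_0)}e\le\varepsilon_0$,*

$$
\frac d{dt}\int\zeta^4e+cI\le C\ell^{-3},\qquad\text{where } I=\int\zeta^4\big(|u_t|^2+|v|^4\big).
$$

*Proof.* If $\varepsilon_0$ is small, (12) gives an index $i$ with $u_i\ge m/4$ throughout $B_{2\ell}(x_0)$.

We use Lemma 3 with $s=1$. By (7), $P_1$ is positive on both coordinate axes away from the origin. Therefore $P_1(v)+Cv_i^4\ge c|v|^4$. The flux in (6) is bounded by $C(|v||u_t|+|v|^3)$. Multiplying (6) by $\zeta^4$ and using Young's inequality, we get

$$
\frac d{dt}\int\zeta^4e+cI\le C\int\zeta^4v_i^4+C\ell^{-3}.
$$

By integration by parts and (8),

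$$
\frac m4\int\zeta^4v_i^4\le-\int\big(p_i-p_i(x_0)\big)\,\partial_x(\zeta^4u_iv_i^3)\le C\varpi(\varepsilon_0)(I+\ell^{-3}).
$$

For small $\varepsilon_0$, the term containing $I$ is absorbed. ∎

**Proposition 9.** *For every $\varepsilon\in(0,\varepsilon_0]$ there is $\varepsilon_1>0$ with the following property. Let $u$ be defined for $T-2\ell^2<t<T$, and put $\mathcal Q=B_{4\ell}(x_*)\times(T-2\ell^2,T)$. If $\iint_{\mathcal Q}e\le\varepsilon_1\ell$, then*

$$
\frac\ell4\int_{B_{\ell/2}(x)}e(\cdot,t)\le\varepsilon\qquad\text{for all }(x,t)\in B_\ell(x_*)\times(T-\ell^2,T).
$$

*Proof.* The idea is to follow a concentration of $e$ backwards in time and add up its cost. Define

$$
R(x,t)=\max\Big\{R\in(0,\ell]:\ R\int_{B_{2R}(x)}e(\cdot,t)\le\varepsilon\Big\}.
$$

If $R(x,t)<\ell$, equality holds in the constraint.

Fix a small $\nu\in(0,1]$. Call a point $(x,t)$ with $R=R(x,t)<\ell$ *stable* if

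$$
R(x',t')\ge R/2\qquad\text{whenever }|x'-x|\le2R\text{ and }t-\nu R^2\le t'\le t.
$$

At a stable point, apply Lemma 8 with radius $R/2$ at the four centres $x\pm R/2$ and $x\pm3R/2$. For $t'\in[t-\nu R^2,t]$, this gives

$$
\frac\varepsilon R=\int_{B_{2R}(x)}e(\cdot,t)\le4\int_{B_{3R}(x)}e(\cdot,t')+\frac{C\nu}R.
$$

Choose $\nu$ so that $C\nu\le\varepsilon/2$. Then the last integral is at least $\varepsilon/(8R)$. Consequently

$$
R(x,t-\nu R^2)\le8R,\qquad \int_{t-\nu R^2}^t\int_{B_{3R}(x)}e\ge\frac{\nu\varepsilon}8R. \tag{13}
$$

Set $\varepsilon_1=\nu\varepsilon/256$. Suppose that $R_0=R(x_0,t_0)\le\ell/4$ at some point of $B_\ell(x_*)\times(T-\ell^2,T)$. We construct points $(x_j,t_j)$, with $R_j=R(x_j,t_j)$, as follows.

- If $(x_j,t_j)$ is stable, the next point is $(x_j,t_j-\nu R_j^2)$. Then $R_{j+1}\le8R_j$.
- Otherwise, the next point is one that violates the stability inequality. Then $R_{j+1}<R_j/2$.

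We show by induction that $\Sigma_n:=R_0+\dots+R_n\le\ell$. Assume this for some $n$. For $j\le n$ we then have $R_j<\ell$, and the boxes $B_{3R_j}(x_j)\times[t_j-\nu R_j^2,t_j]$ lie in $\mathcal Q$. So the next point is defined. The boxes of the stable points have disjoint interiors. By (13),

$$
\Sigma_{n+1}\le R_0+\frac12\Sigma_n+8\sum_{\substack{j\le n\\ \text{stable}}}R_j
\le\frac\ell4+\frac\ell2+\frac{64}{\nu\varepsilon}\iint_{\mathcal Q}e\le\ell.
$$

It follows that $R_j\to0$. But all the points have times in $[t_0-\ell^2,t_0]$. On that range $e$ is bounded, so $R$ is bounded below. This contradiction shows that $R>\ell/4$ on the smaller cylinder. ∎

### Proof of Theorem B(b)

Suppose that $T=T_*<\infty$ and that $\sigma$ is bounded below by a positive constant on $[t_0,T)$, where $t_0>0$. By Lemma 5, $\sigma$ is also bounded above. So the scalar operator $\partial_t-\partial_x(\lambda\partial_x)$ is uniformly parabolic.

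By Aronson's theorem [16], its fundamental solution on $\mathbb R$ satisfies

$$
\Gamma(x_*,t';x,t)\ge c(t'-t)^{-1/2}\exp\big(-C|x-x_*|^2/(t'-t)\big),
$$

with constants depending only on the upper and lower bounds for $\lambda$. Lemma 5 and Duhamel's formula give $\int_{t_0}^{t'}\int_{\mathbb R}\Gamma e\le C$, uniformly in $t'<T$. Let $t'\to T$. By Fatou's lemma, for every $x_*$ and $L$,

$$
\int_0^{T-t_0}\Big(\sqrt\tau\int_{B_{2L\sqrt\tau}(x_*)}e(\cdot,T-\tau)\Big)\frac{d\tau}\tau<\infty.
$$

The expression in parentheses therefore tends to zero along a sequence $\tau\to0$. By (12), so does the oscillation of $u(T-\tau)$ on $B_{2L\sqrt\tau}(x_*)$.

Apply Lemma 2 with $t_1=T-\tau$ and $u_*=u(x_*,t_1)$. Choose first $L$ large and then $\tau$ small along this sequence. The hypothesis of Proposition 9 then holds with $\varepsilon=\varepsilon_0$ and $\ell=\sqrt\tau/2$.

By compactness of $\mathbb T$, there are $\ell_0>0$ and $t_2<T$ such that

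$$
\ell_0\int_{B_{2\ell_0}(x)}e(\cdot,t)\le\varepsilon_0\qquad\text{for all }x\text{ and all }t\in[t_2,T).
$$

Summing Lemma 8 over a finite cover bounds $\sup_{t\ge t_2}\int e$ and $\int_{t_2}^T\|u_t\|^2dt$. Lemma 6 now bounds both components below, and Lemma 1 extends the solution beyond $T$. This contradicts maximality. ∎

## 7. Continuous data and uniqueness: proof of Theorem B(a)

Fix a positive continuous $u_0$.

**Lemma 10.** *For every $\varepsilon>0$ there is $\gamma>0$ with the following property. Every classical solution on $[0,T)$ with $\|u(0)-u_0\|_\infty\le\gamma$ satisfies*

$$
\|u(t)-u_0\|_\infty+\sup_x\sqrt t\int_{B_{\sqrt t}(x)}|u_x(t)|^2\le\varepsilon\qquad\text{for }0<t<\min\{\gamma,T\}.
$$

*Proof.* We may assume $\gamma<\varepsilon<\frac14\min_{i,x}u_{0,i}(x)$. Suppose that $\|u-u_0\|_\infty\le2\varepsilon$ on $[0,t]$. Then $u$ stays in a fixed compact subset of $(0,\infty)^2$, so $e$ is comparable to $|u_x|^2$.

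Apply Lemma 2 with $t_1=0$, $\tau=t$, centre $x$ and $u_*=u_0(x)$. Since $u_0$ is uniformly continuous, the right side can be made arbitrarily small, uniformly in $x$, by choosing $L$ large and then $\gamma$ small. Proposition 9 with $\ell=\sqrt t/2$ then makes $\sup_x\sqrt t\int_{B_{\sqrt t}(x)}|u_x(t)|^2$ arbitrarily small.

Thus the oscillation of $u(t)$ on $B_{\sqrt t}(x)$ is small. By Lemma 2, so is its mean square distance from $u_0(x)$ there. This gives the asserted inequality at time $t$. A continuity argument removes the provisional assumption. ∎

**Existence.** Approximate $u_0$ uniformly by smooth data. By Lemmas 10 and 1, the corresponding solutions exist on a common time interval. All their derivatives are uniformly bounded away from $t=0$. A subsequence converges to a smooth positive solution, which attains $u_0$ uniformly by Lemma 10. By Lemma 2, it is a bounded weak solution. Extend it to a maximal classical solution $u$.

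**Uniqueness.** Let $\tilde u$ be a bounded weak solution with the same data, and let $\tilde J$ be its flux. We combine the relative entropy used in [6] with an estimate for a primitive of the difference. Put

$$
w=\tilde u-u,\qquad U(t)=\int_0^t(\tilde J-J)\,dt',\qquad
\mathcal H=\sum_i\int\Big(\tilde u_i\log\frac{\tilde u_i}{u_i}-w_i\Big).
$$

Then $U_x=w$ and $\|U\|^2\le Ct$. On compact time intervals, $\mathcal H$ is comparable to $\|w\|^2$.

Below, $o(1)$ refers to $t\to0$. Apply Lemma 2 to both solutions as in the preceding proof. Uniformly over the intervals $B=B_{\sqrt t}(x)$, it gives

$$
\int_B|w(t)|^2+\int_0^t\!\!\int_B\big(|J|^2+|\tilde J|^2\big)=o(\sqrt t).
$$

Since $\sup_B|U|\le|B|^{-1}\int_B|U|+\int_B|w|$, the Cauchy–Schwarz inequality yields

$$
\|U\|_\infty^2=o(t). \tag{14}
$$

Lemma 10 and the Sobolev inequality on intervals of length $\sqrt t$ also give

$$
\int|u_x|^2|\phi|^2\le o(1)\big(t^{-1}\|\phi\|^2+\|\phi_x\|^2\big)\qquad\text{for all }\phi\in H^1. \tag{15}
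$$

For almost every $t>0$,

$$
\mathcal H'=-\sum_i\int\Big(\partial_xw_i-w_i\frac{\partial_xu_i}{u_i}\Big)(Sw_x)_i
\le-c\|w_x\|^2+C\int|u_x|^2|w|^2. \tag{16}
$$

To justify the identity, test the equation for $\tilde u_i$ with $\log(\tilde u_i+\gamma)-\log u_i$ and let $\gamma\downarrow0$. Dominated convergence applies, and $\partial_x\tilde u_i=0$ almost everywhere on $\{\tilde u_i=0\}$.

Next, $U_t=M(u)w_x+M(w)u_x+M(w)w_x$. Multiply by $SU$ and integrate the first term by parts. This gives

$$
\frac d{dt}\int Q(U)\le-c\|w\|^2+C\int|u_x|^2|U|^2+C\|U\|_\infty^2\|w_x\|^2. \tag{17}
$$

Let $\mathcal Y=\int Q(U)+\nu t\,\mathcal H$, with a fixed small $\nu>0$. By (14)–(17), for small $t$,

$$
\mathcal Y'\le-\big(c-C\nu-o(1)\big)\|w\|^2-\big(c\nu-o(1)\big)t\|w_x\|^2+o(1)\frac{\|U\|^2}t\le\frac{\mathcal Y}{2t}.
$$

So $\mathcal Y/\sqrt t$ is nonincreasing near $0$. It tends to zero as $t\to0$, because $\mathcal Y=O(t)$. Hence $w=0$ for small times. For later times, (16) and Gronwall's inequality give $w=0$. ∎

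## 8. Surface tension: proof of Theorem C

Young's inequality gives $|n+l||l|^{j-1}\le(2-\frac1j)|l|^j+\frac1j|n|^j$. So for $\phi$ of mean zero,

$$
|\partial_x(\phi\,\partial_x^{j-1}\psi)|_0\le\big(2-\tfrac1j\big)|\phi|_0|\psi|_j+\tfrac1j|\phi|_j|\psi|_0. \tag{18}
$$

**A priori estimate.** Consider the Fourier–Galerkin approximations of (3), and put $E_j=|f|_j+\omega|g|_j$. The linear terms of order $j$ contribute to $E_0'$ at most

$$
-A_j\big[(r_j\bar f-\omega\mu\bar g)|f|_j+(\omega\mu\bar g-\bar f)|g|_j\big].
$$

By (18), the nonlinear terms of order $j$ contribute at most $A_j$ times

$$
\Big[2r_j|f|_0+\big(\tfrac1j+(2-\tfrac1j)\omega\mu\big)|g|_0\Big]|f|_j
+\Big[\big(2-\tfrac1j+\tfrac{\omega\mu}j\big)|f|_0+2\omega\mu|g|_0\Big]|g|_j.
$$

The two brackets are at most $2\max\{r_j,\mu,1/\omega\}E_0$ and $2\max\{1,\mu,\omega\mu\}E_0$, respectively. A continuity argument gives $E_0\le E$ and

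$$
E_0'+\sum_jA_j\big(d_j|f|_j+d|g|_j\big)\le0.
$$

This yields the stated decay and a uniform bound on $\int_0^\infty E_{j_*}dt$. The hypotheses imply $E<\frac12\min\{\bar f,\omega\bar g\}$. Hence $f\ge\bar f/2$ and $g\ge\bar g/2$.

**Existence.** By interpolation, $E_{j_*-1}$ is bounded in $L^{j_*/(j_*-1)}$ in time. Each Fourier coefficient is therefore equicontinuous in time. Pass to a subsequence along which every coefficient converges locally uniformly.

Fatou's lemma preserves the bounds on $E_0$ and $\int E_{j_*}dt$. The latter bound controls the Fourier tails, so the approximations converge in $L^1_{\rm loc}\mathbb A^{j_*-1}$. Together with the bound in $L^\infty\mathbb A^0$, this allows passage to the limit in the fluxes. The equation then puts the time derivative in $L^1\mathbb A^0$, which gives continuity in $\mathbb A^0$.

**Uniqueness.** Let $(\tilde f,\tilde g)$ be another solution in the stated class, and put $(\phi,\psi)=(f-\tilde f,g-\tilde g)$. Split each quadratic difference in the manner of

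$$
(f-\bar f)\partial_x^{j-1}g-(\tilde f-\bar f)\partial_x^{j-1}\tilde g=(f-\bar f)\partial_x^{j-1}\psi+\phi\,\partial_x^{j-1}\tilde g.
$$

Estimate terms of the first kind by (18). Their coefficients of $|\phi|_j$ and $|\psi|_j$ are no larger than the two brackets above. For terms of the second kind, use $|n+l||l|^{j-1}\le\gamma|n|^j+C_\gamma|l|^j$ with $\gamma$ small.

All terms containing $|\phi|_j$ or $|\psi|_j$ are then absorbed by the linear part. On bounded time intervals we obtain

$$
\frac d{dt}\big(|\phi|_0+\omega|\psi|_0\big)\le C\big(E_{j_*}+\tilde E_{j_*}\big)\big(|\phi|_0+\omega|\psi|_0\big).
$$

Gronwall's inequality gives $\phi=\psi=0$. ∎

**Comparison with [3].** The hypotheses of [3, Theorems 1 and 2] include (2). When $A_4>0$, they also include $r_4\bar f-\mu\bar g>(\mu+2r_4+2)\mathcal E$. Take $\omega=1-\mathcal E/\bar g$, which lies in $(3/4,1]$ by (2). Then $E\le\mathcal E$, and

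$$
r_j\bar f-\omega\mu\bar g>(2\mu+2r_j+2)\mathcal E,\qquad \omega\mu\bar g-\bar f>(3\mu+2r+2)\mathcal E.
$$

Hence $d_j>0$ and $d>0$, so Theorem C applies to all such data.

## References

1. J. Escher, A.-V. Matioc, B.-V. Matioc, *Modelling and analysis of the Muskat problem for thin fluid layers*, J. Math. Fluid Mech. 14 (2012).
2. J. Escher, Ph. Laurençot, B.-V. Matioc, *Existence and stability of weak solutions for a degenerate parabolic system modelling two-phase flows in porous media*, Ann. Inst. H. Poincaré C 28 (2011).
3. G. Bruell, R. Granero-Belinchón, *On the thin film Muskat and the thin film Stokes equations*, arXiv:1802.05509.
4. Ph. Laurençot, B.-V. Matioc, *Bounded weak solutions to the thin film Muskat problem via an infinite family of Liapunov functionals*, arXiv:2110.01234.
5. Ph. Laurençot, B.-V. Matioc, *Bounded weak solutions to a class of degenerate cross-diffusion systems*, arXiv:2201.06479.
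6. Ph. Laurençot, B.-V. Matioc, *Weak-strong uniqueness for a class of degenerate parabolic cross-diffusion systems*, Arch. Math. (Brno) 59 (2023).
7. M. Braukhoff, C. Raithel, N. Zamponi, *Partial Hölder regularity for solutions of a class of cross-diffusion systems with entropy structure*, J. Math. Pures Appl. 166 (2022).
8. N. Geltner, M. Heitzinger, A. Jüngel, *Improved weak–strong uniqueness for general cross-diffusion systems*, arXiv:2608.11982.
9. H. Koch, T. Lamm, *Parabolic equations with rough data*, arXiv:1310.3658.
10. A. Jüngel, D. Matthes, *An algorithmic construction of entropies in higher-order nonlinear PDEs*, Nonlinearity 19 (2006).
11. K. Chueh, C. Conley, J. Smoller, *Positively invariant regions for systems of nonlinear diffusion equations*, Indiana Univ. Math. J. 26 (1977).
12. F. Bernis, A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990).
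13. M. Giaquinta, M. Struwe, *An optimal regularity result for a class of quasilinear parabolic systems*, Manuscripta Math. 36 (1981).
14. H. Amann, *Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems*, in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993.
15. I. Gallagher, A. Moussa, *The Cauchy problem for quasi-linear parabolic systems revisited*, arXiv:2407.08226.
16. D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967).
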